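\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that imaginary chaos determines the gradient of its base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aru and Junnila proved that for $d\ge2$ and $\beta\in(0,\sqrt d)$ the gradient of a log-correlated Gaussian field $\Gamma$ can be recovered locally from the imaginary multiplicative chaos $\exp(i\beta\Gamma)$. We give a short proof that treats all these dimensions at once and needs no averaging over scales. It also relaxes the hypothesis on the covariance $-\log|x-y|+g(x,y)$ from $g\in C^2$ to $g$ locally Lipschitz.
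\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Gamma$ be a centred Gaussian random distribution on a domain $U\subset\reals^d$, with covariance
\begin{equation}\label{eq:cov}
C(x,y)=\log\frac1{|x-y|}+g(x,y).
\end{equation}
The main example is the planar Gaussian free field (GFF). For $\beta\in(0,\sqrt d)$ the exponential $\exp(i\beta\Gamma)$ can be renormalized to a random distribution $\mu$, the imaginary multiplicative chaos of $\Gamma$ \cite{LRV,JSW}. This note concerns the question of how much $\mu$ remembers about $\Gamma$.

Real multiplicative chaos determines its base field. This is due to Berestycki, Sheffield and Sun \cite{BSS} in the plane, and was extended to all dimensions by Vihko \cite{V}. Imaginary chaos is unchanged when $2\pi/\beta$ is added to the field, so the natural local quantity to look for is $\nabla\Gamma$. On the lattice, Garban and Sep\'ulveda \cite{GS} showed that the corresponding reconstruction problem has a phase transition. In the continuum, Aru and Junnila \cite{AJ} proved the following theorem for $g\in C^2(U\times U)$. Theirs is the only earlier proof that we know of.

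\begin{theorem}[Recovery of the gradient]\label{thm:main}
Let $d\ge2$ and $\beta\in(0,\sqrt d)$, and suppose that the function $g$ in \eqref{eq:cov} is locally Lipschitz on $U\times U$. Let $f\in C_c^\infty(U)$ and $k\in\{1,\dots,d\}$. Then, for every open set $V$ with $\supp f\subset V\subset U$, the random variable $\langle\partial_k\Gamma,f\rangle$ is measurable with respect to the restriction of $\mu$ to $V$.
\end{theorem}

The zero boundary GFF has the expansion $\Gamma=\frac1{2\pi}\sum_n\langle\nabla\Gamma,\nabla f_n\rangle f_n$, where the $f_n\in C_c^\infty(U)$ form an orthonormal basis for the Dirichlet energy $\frac1{2\pi}\int|\nabla f|^2$. So, as in \cite{AJ}, the gradient gives back the whole field.

\begin{corollary}[Recovery of the field]
For $\beta\in(0,\sqrt2)$, the zero boundary GFF in a simply connected domain $U\subsetneq\reals^2$ is measurable with respect to its imaginary chaos $\mu$.
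\end{corollary}

The proof in \cite{AJ} builds a quadratic expression in $\mu$ at a small scale and shows that it approaches the gradient in $L^2$ norm. This requires the exact limits of a second moment and of a cross term. In dimension two the norm convergence fails, and a further argument estimates the covariance between two different scales and averages over a lacunary sequence of scales.

Our starting point is that norm convergence is not needed. The $\mu$-measurable variables form a closed subspace of $L^2$, and a closed subspace is also closed in the weak topology. We write, formally,
\[
e^{-\beta^2C(x,x+h)}\,\overline{\mu(x)}\,\mu(x+h)=1+i\beta\bigl(\Gamma(x+h)-\Gamma(x)\bigr)+\text{remainder},
\]
and average over $x$ and over displacements $h$ of size $\eps$. The linear term, divided by $\eps$, is a difference quotient of $\Gamma$. It remains to see that the remainder is $O(\eps)$ in $L^2$, and $O(\eps^2)$ when tested against a fixed exponential of the field. Both bounds come from one Gaussian identity and the fact that $e^t-1-t$ vanishes to second order at $t=0$. There is no integration by parts and no limiting moment to identify, which is why Lipschitz regularity of $g$ suffices.

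Several ingredients are borrowed. Our quadratic expression is a variant of the one in \cite{AJ}, with an off-centre bump function in place of the derivative of one. The splitting of the four-point integral into a diagonal part and a main part also comes from \cite[Lemma~2]{AJ}, where $L^2$-boundedness in dimension two is already observed. The expansion above is the start of the operator product expansion of two vertex operators, see \cite{KM}. Identifying a limit by testing against Wick exponentials is a standard device of Gaussian analysis, see \cite{PS,Janson}. No result of \cite{AJ} is used below, and the only fact about the chaos that we quote is its existence. Like \cite{AJ}, we leave the case $d=1$ open.

\section{Proof of Theorem~\ref{thm:main}}

\noindent Fix a smooth probability density $\rho$ supported in the unit ball, and put $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$. Let $\Gamma_\delta=\Gamma*\rho_\delta$, with covariance $C_\delta=C*(\rho_\delta\otimes\rho_\delta)$, and let $\mu_\delta(x)=\exp\bigl(i\beta\Gamma_\delta(x)+\frac{\beta^2}2C_\delta(x,x)\bigr)$. The chaos $\mu$ is defined by
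\begin{equation}\label{eq:chaos}
\langle\mu,p\rangle=\lim_{\delta\to0}\langle\mu_\delta,p\rangle\quad\text{in probability},\qquad p\in C_c^\infty(U).
\end{equation}
By \cite[Theorem~1.1]{JSW}, this limit exists for $\beta\in(0,\sqrt d)$ when $U$ is bounded and simply connected and $g$ is continuous, integrable and bounded above. These conditions hold on every ball compactly contained in $U$, so a partition of unity gives \eqref{eq:chaos} in our setting.

We write $L^2$ for the space of complex square-integrable $\sigma(\Gamma)$-measurable variables, and $\cF_V$ for the completed $\sigma$-algebra generated by $\langle\mu,p\rangle$, $p\in C_c^\infty(V)$. Test functions are real. The parameters $\eps$ and $\delta$ are always small, and constants in $\lesssim$ and $O(\cdot)$ do not depend on them.

For a centred real Gaussian variable $A$ and $t\in\reals$, set
\[
\cE(A)=e^{iA+\frac12\E A^2},\qquad \cR(A)=\cE(A)-1-iA,\qquad r(t)=e^t-1-t.
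\]
The function $r$ is non-negative and convex. If $(A,B)$ is a centred Gaussian pair, then
\[
\E\,\cE(A)=1,\qquad \E\,\cE(A)B=i\,\E AB,\qquad \E\,\cE(A)\overline{\cE(B)}=e^{\E AB}.
\]
Thus $\cR(A)$ is orthogonal to $1$ and to $B$, and
\begin{equation}\label{eq:key}
\E\,\cR(A)\overline{\cR(B)}=\E\,\cR(A)\overline{\cE(B)}=r(\E AB).
\end{equation}

\subsection{Measurability of quadratic expressions}

For a bounded kernel $K$ with compact support in $U\times U$, define
\begin{align*}
W_\delta(K)&\coloneqq\int K(x,x')\,\cE\bigl(\beta\Gamma_\delta(x')-\beta\Gamma_\delta(x)\bigr)\,dx\,dx'\\
&\phantom{:}=\int K(x,x')\,e^{-\beta^2C_\delta(x,x')}\,\overline{\mu_\delta(x)}\,\mu_\delta(x')\,dx\,dx'.
\end{align*}
We first make the routine check that the limit is a function of the chaos.

\begin{lemma}\label{lem:meas}
If $K$ is continuous with compact support in $\{(x,x')\in V\times V:x\ne x'\}$, then as $\delta\to0$ the variables $W_\delta(K)$ converge in probability to an $\cF_V$-measurable limit $W(K)$.
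\end{lemma}

\begin{proof}
Choose a compact $S\subset V$ such that $\supp K$ lies in the interior of $S^2$. The kernels $C_\delta$ are uniformly bounded below on $S^2$. Also $\int_{S^2}e^{\beta^2C_\delta}\lesssim1$ by Jensen's inequality, since $e^{\beta^2C}$ is locally integrable for $\beta^2<d$. Hence, uniformly over bounded kernels $J$ supported in $S^2$,
\begin{equation}\label{eq:cont}
\E|W_\delta(J)|^2\le\|J\|_\infty^2\int_{S^4}e^{\beta^2(C_\delta(x,y)+C_\delta(x',y')-C_\delta(x,y')-C_\delta(x',y))}\lesssim\|J\|_\infty^2 .
\end{equation}

Let $\eta>0$. Using a fine smooth partition of unity in each variable, we can approximate $Ke^{-\beta^2C}$ uniformly by finite sums $L=\sum_jp_j\otimes q_j$, with $p_j,q_j\in C_c^\infty(V)$, supported in a fixed compact subset of $S^2$ that avoids the diagonal. On this subset $C$ is bounded and $C_\delta\to C$ uniformly. So we may fix $L$ such that $\|K-Le^{\beta^2C_\delta}\|_\infty\le\eta$ for all small $\delta$. By \eqref{eq:cont}, $W_\delta(K)$ is then within $O(\eta)$ in $L^2$ of
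\[
W_\delta(Le^{\beta^2C_\delta})=\sum_j\overline{\langle\mu_\delta,p_j\rangle}\,\langle\mu_\delta,q_j\rangle,
\]
which by \eqref{eq:chaos} converges in probability to an $\cF_V$-measurable variable. Since $\eta$ is arbitrary, $W_\delta(K)$ is Cauchy in probability and its limit is $\cF_V$-measurable.
\end{proof}

\subsection{Measurability of the gradient}

Fix $f$, $k$ and $V$ as in the theorem, and let $e_k$ be the $k$th coordinate vector. Let $\varphi$ be a smooth probability density with mean $e_k$, supported in the ball $Q=B(e_k,1/2)$, and put $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. Define
\[
H_\eps\coloneqq W(K_\eps),\qquad\text{where}\quad K_\eps(x,x')=f(x)\varphi_\eps(x'-x).
\]
By Lemma~\ref{lem:meas}, $H_\eps$ is $\cF_V$-measurable. The closed subspace $L^2(\cF_V)$ of $L^2$ is weakly closed, so Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{proposition}\label{prop:main}
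As $\eps\to0$, we have $\eps^{-1}\bigl(H_\eps-\int f\bigr)\to i\beta\langle\partial_k\Gamma,f\rangle$ in the weak topology of the Hilbert space $L^2$.
\end{proposition}

Write $A_{x,u}=\beta\Gamma_\delta(x+\eps u)-\beta\Gamma_\delta(x)$. Substituting $\cE(A)=1+iA+\cR(A)$ in the definition of $W_\delta$ gives
\begin{equation}\label{eq:split}
W_\delta(K_\eps)=\int f+i\beta\langle\Gamma_\delta,f*\varphi_\eps-f\rangle+R_{\eps,\delta},
\end{equation}
where
\[
R_{\eps,\delta}\coloneqq\int f(x)\varphi(u)\,\cR(A_{x,u})\,dx\,du .
\]
We need two upper bounds on this remainder.

\begin{lemma}\label{lem:test}
For each fixed $\psi\in C_c^\infty(U)$ we have $\E\,R_{\eps,\delta}\,\overline{\cE(\langle\Gamma,\psi\rangle)}=O(\eps^2)$.
\end{lemma}

\begin{lemma}\label{lem:norm}
We have $\E|R_{\eps,\delta}|^2=O(\eps^2)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Letting $\delta\to0$ in \eqref{eq:split}, we get
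\[
H_\eps-\int f=i\beta\langle\Gamma,f*\varphi_\eps-f\rangle+R_\eps,
\]
where $R_\eps$ is the limit in probability of $R_{\eps,\delta}$. The functions $\eps^{-1}(f*\varphi_\eps-f)$ converge uniformly to $-\partial_kf$ and are supported in a fixed compact set. As $C$ is locally integrable, $\eps^{-1}\langle\Gamma,f*\varphi_\eps-f\rangle\to\langle\partial_k\Gamma,f\rangle$ in $L^2$.

The bounds of Lemmas~\ref{lem:test} and~\ref{lem:norm} pass to $R_\eps$, by uniform integrability and Fatou's lemma respectively. So $R_\eps/\eps$ is bounded in $L^2$, and its inner product with each $\cE(\langle\Gamma,\psi\rangle)$ tends to zero. These exponentials span a dense subspace of $L^2$. Indeed, by uniqueness of Fourier transforms, a variable orthogonal to all of them has zero conditional expectation given any finite family $\langle\Gamma,\psi_1\rangle,\dots,\langle\Gamma,\psi_n\rangle$, and therefore vanishes. Hence $R_\eps/\eps\to0$ weakly.
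\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
The function $h(x)=\int C(x,y)\psi(y)\,dy$ is locally Lipschitz on $U$, because the logarithm contributes a smooth function and $g$ is locally Lipschitz. Thus, uniformly in $x\in\supp f$ and $u\in Q$,
\[
\E\,A_{x,u}\langle\Gamma,\psi\rangle=\beta\,(h*\rho_\delta)(x+\eps u)-\beta\,(h*\rho_\delta)(x)=O(\eps).
\]
The claim follows from \eqref{eq:key}, since $r(t)=O(t^2)$ for bounded $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Consider the second difference
\[
D=C(x+\eps u,y+\eps v)-C(x+\eps u,y)-C(x,y+\eps v)+C(x,y).
\]
The covariance $\E A_{x,u}A_{y,v}$ is the convolution of $\beta^2D$ with $\rho_\delta\otimes\rho_\delta$ in the variables $(x,y)$. Fix a compact neighbourhood $S\subset U$ of $\supp f$. By \eqref{eq:key} and Jensen's inequality for the convex function $r\ge0$,
\begin{equation}\label{eq:jensen}
\E|R_{\eps,\delta}|^2=\int f(x)f(y)\varphi(u)\varphi(v)\,r(\E A_{x,u}A_{y,v})\lesssim\int_{S^2\times Q^2}r(\beta^2D).
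\end{equation}
Substitute $x=y+\eps z$, so that $dx=\eps^d\,dz$ and $|z|\le M/\eps$ with $M=\diam S$. Since $g$ is Lipschitz near $S^2$,
\begin{equation}\label{eq:D}
D=\ell+O(\eps),\qquad\text{where}\quad\ell=\log\frac{|z+u|\,|z-v|}{|z|\,|z+u-v|}.
\end{equation}

\medskip
\noindent\textbf{The diagonal part $|z|\le6$.} As $r(t)\le e^t+|t|$, we have
\[
r(\beta^2D)\lesssim|z|^{-\beta^2}|z+u-v|^{-\beta^2}+|\ell|+1 .
\]
The right-hand side does not involve $\eps$. It is integrable in $(z,u,v)$ because $\beta^2<d$ (integrate in $u$ first). So this part contributes $O(\eps^d)$ to \eqref{eq:jensen}.

\medskip
\noindent\textbf{The main part $|z|>6$.} For $s,t\in[0,1]$ we have $|z+su-tv|\ge|z|/2$, and hence
\[
\ell=-\int_0^1\!\!\int_0^1\partial_s\partial_t\log|z+su-tv|\,ds\,dt=O(|z|^{-2}).
\]
In particular $D$ is bounded, so $r(\beta^2D)\lesssim D^2\lesssim\eps^2+|z|^{-4}$. In polar coordinates, this part contributes at most a constant times
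\[
\eps^2+\eps^d\int_6^{M/\eps}t^{d-5}\,dt=\eps^2+\eps^2\int_6^{M/\eps}(\eps t)^{d-2}\,\frac{dt}{t^3}.
\]

\medskip
Since $d\ge2$, both contributions are $O(\eps^2)$.
\end{proof}

\begin{remark}
The two forms of norm convergence found in \cite{AJ} have counterparts here. If $g\in C^2$, the error in \eqref{eq:D} is $O(\eps^2)$. For $d\ge3$ the same computation then gives $\E|R_\eps|^2=O(\eps^3)$, so Proposition~\ref{prop:main} holds in norm. For every $d\ge2$, the Banach--Saks theorem provides a deterministic sequence $\eps_n\to0$ along which the Ces\`aro means of $\eps_n^{-1}(H_{\eps_n}-\int f)$ converge in norm.
\end{remark}

\end{document}
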